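\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\s}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\st}{($*$)}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Polyhedral approximation of arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonf, Pallar\'es, Smith and Troyanski proved that a norm having a
$\sigma$-$w^*$-LRC and $w^*$-$\sigma$-compact boundary can be approximated
by polyhedral norms. We give a local form of their result, Theorem
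\ref{local}, and pass from one norm to all norms in Theorems \ref{wcg} and
\ref{flat}. A weakly compactly generated space can be given such a boundary
if and only if it is isomorphically polyhedral, and in that case every
equivalent norm is a limit of polyhedral norms and of $C^\infty$-smooth norms.
In the final section we show that every equivalent norm can be so approximated on
$C[0,\omega_1]$, and on $C(K)$ whenever $K$ is scattered of finite height.
\end{abstract}
\maketitle

\section{Introduction}

A norm on a real Banach space $X$ is \emph{polyhedral} if the unit ball of
each finite-dimensional subspace is a polytope. It is \emph{LFC} if, near
each non-zero point, it is a function of finitely many elements of $X^*$.
A set $D\subset B_{X^*}$ is a \emph{boundary} if each $x\in S_X$ satisfies
$f(x)=1$ for some $f\in D$. A boundary has {\st} if none of its $w^*$-limit
points takes the value $1$ on $S_X$, and this forces the norm to be
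polyhedral. Every norm below is equivalent to the given one.

\begin{definition}[Approximable norms]
A norm $N$ is \emph{approximable} if, for each $\eps>0$, we can find between
$(1-\eps)N$ and $(1+\eps)N$ both a norm whose boundary can be chosen to have
{\st} and a $C^\infty$-smooth LFC norm.
\end{definition}

The separable case is well understood. There, the existence of a polyhedral
norm, of an LFC norm, and of a norm with a countable boundary are equivalent
\cite{F90,H95}, and each implies that all norms are approximable \cite{DFH}.
The following substitute for countability was introduced in \cite{FPST};
only the abbreviation `thin' is ours.

\begin{definition}[Thin sets]
A set $H\subset X^*$ is \emph{$w^*$-LRC} if each of its points has a
$w^*$-neighbourhood $U$ such that $H\cap U$ is relatively norm-compact. A set
is \emph{thin} if it is a countable union of $w^*$-LRC sets and also a
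countable union of $w^*$-compact sets.
\end{definition}

\begin{theorem}[{\cite[Theorem 7]{FPST}, \cite[Theorem 2.1]{B}}]\label{known}
A norm that has a thin boundary is approximable.
\end{theorem}

The polyhedral half is from \cite{FPST} and the smooth half is due to Bible.
The theorem concerns only the norm that carries the boundary. Bible and
Smith \cite{BS} went on to show that every norm on $c_0(\Gamma)$ is
approximable. Smith and Troyanski \cite{ST} extended this to spaces having
a shrinking system of projections that obeys a summability condition. Their
examples are certain Lorentz preduals, Orlicz, Nakano and $C(K)$ spaces.
These are the strongest non-separable density results known to us.

In the converse direction, a polyhedral norm on a weakly compactly generated
(WCG) space has a $\sigma$-$w^*$-discrete boundary \cite{BS}. That falls short
of thinness, and $w^*$-$\sigma$-compactness cannot be dropped from Theorem
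\ref{known} (see \cite[Section 2]{S}). The search for a non-separable version
of the separable equivalences is proposed in \cite{S}.

We state our three theorems here. Their proofs occupy the next three sections,
and examples follow in the last. An M-basis
$(e_\gamma,e^*_\gamma)_{\gamma\in\Gamma}$ is \emph{strong} if each $x$ lies in
the closed span of $\{e_\gamma: e_\gamma^*(x)\neq0\}$, and \emph{shrinking} if
$\s(e^*_\gamma)$ is norm-dense in $X^*$.

\begin{theorem}\label{local}
Suppose that $X$ has a strong M-basis, or that some norm on $X$ has a thin
boundary. Then a norm $N$ on $X$ is approximable in each of these cases:
\begin{enumerate}
\item $N$ is polyhedral;
\item each $x\neq0$ has a neighbourhood $U$ and a thin subset $E$ of the dual
ball of $N$, such that $N(y)=\max_{f\in E}f(y)$ for all $y\in U$;
\item $N$ is LFC.
\end{enumerate}
\end{theorem}

Theorem \ref{known} is the case of (2) in which one set $E$ serves for all
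$x$. It is unknown in general whether a polyhedral space has a polyhedral LFC
norm \cite{DRRS}. As a boundary having {\st} makes the norm LFC, (1) settles
this for spaces with a strong M-basis. These include all spaces with a
projectional skeleton \cite{K}.

Our main result shows that the separable theory holds in full for WCG spaces.
In this class the hypothesis of Theorem \ref{known} is necessary, up to
renorming, and its conclusion extends to every norm.

\begin{theorem}\label{wcg}
For a WCG space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a polyhedral norm;
\item $X$ has an LFC norm;
\item some norm on $X$ has a thin boundary;
\item every norm on $X$ is approximable.
\end{enumerate}
When they hold, the approximating polyhedral norms can be given boundaries
that are finitely supported with respect to any prescribed shrinking M-basis.
\end{theorem}

Weak compactness can be replaced by a geometric condition. A norm $|\cdot|$ is
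\emph{asymptotically uniformly flat} if there is $t>0$ with this property:
given $|z|=1$ and $\eta>0$, there is a closed finite-codimensional subspace
$Z$ such that $|z+h|\leq1+\eta$ whenever $h\in Z$ and $|h|\leq t$.

\begin{theorem}\label{flat}
Let $X$ be as in Theorem \ref{local}, and suppose that $X$ has an
asymptotically uniformly flat norm. Then every norm on $X$ is approximable.
\end{theorem}

The next result concerns spaces that need not be WCG.

\begin{corollary}\label{ck}
Every norm is approximable on
\begin{enumerate}
\item $C(K)$, where $K$ is compact and $K^{(n)}=\varnothing$ for some $n\in\N$;
\item $C[0,\omega_1]$.
\end{enumerate}
\end{corollary}

The density of smooth norms on $C[0,\omega_1]$ is recorded as an open problem
in \cite{HP} and \cite{DHR}, and in the former even for $C^1$-smoothness.

We have not been able to decide whether a thin boundary alone makes every
norm approximable. In particular, we leave this open for $C(K)$, where $K$ is
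an arbitrary $\sigma$-discrete compact space.

\section{The proof of Theorem \ref{local}}

It is convenient to approximate convex functions rather than norms. From now
on, $B$ is the open unit ball of $X$, and inequalities between functions are
meant on $B$ unless we say otherwise. The \emph{slope} of a continuous affine
function is its linear part.

\begin{definition}
A \emph{scaffold} is a non-empty family $(a_i,\eta_i)_{i\in I}$ of continuous
affine functions $a_i$ and \emph{margins} $\eta_i>0$ with two properties.
First, the \emph{roof} $\Phi=\sup_i a_i$ is bounded on $B$. Second, for each
$x\in B$ there are a neighbourhood $V$ of $x$ and a finite $J\subset I$ with
\begin{equation}\label{scaffold}
\sup\{a_i(y)+\eta_i : y\in V,\ i\notin J\}<\Phi(x).
\end{equation}
The scaffold is \emph{bounded} if the $a_i$ are uniformly bounded on $B$. We
write $\A=\A(X)$ for the set of uniform limits on $B$ of roofs of scaffolds.
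\end{definition}

If \eqref{scaffold} holds, then $\Phi=\max_{i\in J}a_i$ near $x$. For a uniformly bounded
family, it suffices to check \eqref{scaffold} at $y=x$. We still have a
scaffold if we reduce the margins, add one continuous affine function to all
members, or take a finite union of scaffolds. Thus $\A$ contains the continuous
affine functions and is closed under finite maxima, positive multiples and
uniform limits.

The margins allow us to treat polyhedrality and smoothness together. The
smoothing device below is standard; see e.g.\ \cite{Hay96}.

\begin{lemma}\label{norms}
A norm $N\in\A$ is approximable. Moreover, if $F$ is a norm-dense subspace of
$X^*$, then the approximating polyhedral norms can be chosen so that all their
norm-attaining functionals lie in $F$.
\end{lemma}

\begin{proof}
Scale $N$ so that $\{N\leq2\}\subset B$, and let $0<\eps<\frac12$. Take a
scaffold with margins $\eta_i\leq\eps$ and roof within $\eps/2$ of $N$.
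Replace each $a_i$ by an affine function with slope in $F$ that lies between
$a_i$ and $a_i+\eta_i/2$, and halve the margins. Then adjoin the functions
$x\mapsto a_i(-x)$, with the same margins. We obtain a symmetric scaffold,
again written $(a_i,\eta_i)$, with slopes $f_i\in F$ and $|\Phi-N|\leq\eps$.

The set $P=\{x\in X: a_i(x)\leq1\text{ for all }i\}$ is closed, convex and
symmetric, and
\[
\{N\leq1-\eps\}\subset P\subset\{N\leq1+\eps\}.
\]
It is the unit ball of the norm $|x|=\sup_i d_i(x)$, where
$d_i=f_i/(1-a_i(0))\in F$. Let $|x|=1$, take $V$ and $J$ as in
\eqref{scaffold}, and choose $t>0$ with $(1+t)x\in V$. For $i\notin J$ we have
$a_i((1+t)x)<1$, so $d_i(x)\leq(1+t)^{-1}$. Hence the $d_i$ form a boundary
having {\st}. Also $|\cdot|=\max_{i\in J}d_i$ near $x$, so every functional
norming $x$ is a convex combination of the $d_i$, $i\in J$, and lies in $F$.

Now take a convex, non-decreasing $C^\infty$ function $\theta$ with $\theta=0$
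on $(-\infty,-1]$ and $\theta(0)=2$. Put
\[
\Psi(x)=\sum_i\theta\Big(\frac{a_i(x)-1}{\eta_i}\Big)\in[0,\infty],\qquad x\in X.
\]
This function is even, convex and lower semicontinuous. It vanishes on
$\{N\leq1-2\eps\}$, and $Q=\{\Psi\leq1\}$ is contained in $P$. By
\eqref{scaffold}, only finitely many terms are non-zero near a given point of
$P$. On the topological boundary of $Q$ we therefore have $\Psi(x)=1$ and
$\Psi'(x)x\geq\Psi(x)-\Psi(0)=1$. By the Implicit Function Theorem, the
Minkowski functional of $Q$ is a $C^\infty$-smooth LFC norm.
\end{proof}

The next lemma adapts the proof of \cite[Theorem 7]{FPST}, from which we take
both the weight function (which goes back to \cite{HH}) and the separated nets.

\begin{lemma}\label{compact}
Let $K\subset X^*$ be non-empty, thin and $w^*$-compact, let $c:K\to\R$ be
bounded and $w^*$-upper semicontinuous, and set $g=\max_{f\in K}(f+c(f))$.
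Given $\eps>0$, there is a scaffold with margins at most $\eps$ and roof
$\Phi\geq g$, whose members have the form $f+c(f)+t$, with $f\in K$ and
$0\leq t\leq2\eps$. In particular, $g\in\A$.
\end{lemma}

\begin{proof}
Write $K=\bigcup_{n\geq1}H_n$, with each $H_n$ $w^*$-LRC. Let $Z_n$ be the set
of points of $K$ having no $w^*$-neighbourhood that meets $H_n$ in a relatively
norm-compact set. It is $w^*$-closed and disjoint from $H_n$. Put
$\theta_n=2^{-n-3}\eps$ and
\[
\psi=c+\sum_n8\theta_n\mathbf 1_{Z_n},\qquad
\mu(x)=\max_{f\in K}(f(x)+\psi(f)).
\]
The maximum exists because $\psi$ is $w^*$-upper semicontinuous. Let $\Gamma_n$
be a maximal $\theta_n$-separated subset of $H_n$ for the metric
$\max\{\|f-h\|,|\psi(f)-\psi(h)|\}$. As $\psi$ is bounded, $\Gamma_n$ meets
each relatively norm-compact set in a finite set. Our family consists of the
functions $h+\psi(h)+3\theta_n$, with margin $\theta_n$, where $n\in\N$ and
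$h\in\Gamma_n$.

Fix $x\in B$ and let $\mu(x)$ be attained at a point of $H_n$. Taking
$h\in\Gamma_n$ within $\theta_n$ of this point gives
$\Phi(x)\geq\mu(x)+\theta_n>\mu(x)\geq g(x)$.

Next, for each $n$, all but finitely many $h\in\Gamma_n$ satisfy
\begin{equation}\label{gap}
h(x)+\psi(h)+4\theta_n\leq\mu(x).
\end{equation}
Otherwise the exceptions have a $w^*$-limit point $f\in K$, and $f\in Z_n$ by
the finiteness property of $\Gamma_n$. The function
$h\mapsto h(x)+\psi(h)-8\theta_n\mathbf 1_{Z_n}(h)$ is $w^*$-upper
semicontinuous. It exceeds $\mu(x)-4\theta_n$ at the exceptions, yet is at most
$\mu(x)-8\theta_n$ at $f$, a contradiction.

Finally, the left side of \eqref{gap} never exceeds $\mu(x)+4\theta_n$, and
$\theta_n\to0$. Since $\mu(x)<\Phi(x)$, we obtain \eqref{scaffold}.
\end{proof}

We now come to the main gluing result. It plays the part of
\cite[Theorem 4]{FPST}, but allows uncountably many pieces. Auxiliary
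scaffolds are used to select the piece that is relevant at a given point. Adding
small multiples of auxiliary functions for this purpose is reminiscent of
Deville's lemma in LUR renorming \cite[Section VII.1]{DGZ}.

Let $(a^k_i,\eta^k_i)_{i\in I_k}$, $k\in\N$, be bounded scaffolds with roofs
$\Phi_k$. An \emph{address} of $x\in B$ is a sequence $(i_k)\in\prod_kI_k$ such
that
\[
a^k_{i_k}(x)+\eta^k_{i_k}>\Phi_k(x)\qquad\text{for all }k.
\]
Below, $\sigma$ and $\tau$ denote finite sequences $(i_1,\dots,i_n)$ with
$i_k\in I_k$, and $|\sigma|$ is the length of $\sigma$.

\begin{proposition}\label{glue}
Let $g$ be bounded, continuous and convex on $B$. For each non-empty $\sigma$,
let $q_\sigma\in\A$ satisfy $q_\sigma\leq g$. Suppose that whenever $\omega$ is
an address of a point $x\in B$, we have $q_{\omega|n}(x)=g(x)$ for some $n$.
Then $g\in\A$.
\end{proposition}

\begin{proof}
After rescaling the scaffolds, adding constants and reducing the margins, we
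may assume that $0\leq a^k_i\leq1$ and $\eta^k_i\leq1$. This creates no new
addresses. Fix $\eps>0$. Set $w_\varnothing=\eps$ and $A_\varnothing=0$. For
$|\tau|=k-1$ and $i\in I_k$, set
\[
w_{\tau\cat i}=\tfrac18\eta^k_iw_\tau,\qquad A_{\tau\cat i}=A_\tau+w_\tau a^k_i.
\]
For an infinite sequence $\omega$, put $w_\omega=0$ and
$A_\omega=\lim_nA_{\omega|n}$. If $\rho$ is a finite or infinite extension of
$\sigma$, then $A_\sigma\leq A_\rho\leq A_\sigma+2w_\sigma$. The function
$M=\sup_\omega A_\omega$ is convex and $0\leq M\leq2\eps$, so $M$ is continuous
on $B$. If $|\tau|=k-1$ and $\rho$ extends or equals $\tau\cat i$, then
\begin{equation}\label{branch}
A_\rho+5w_\rho\leq A_\tau+w_\tau(a^k_i+\eta^k_i)
\qquad\text{and}\qquad A_\tau+w_\tau\Phi_k\leq M.
\end{equation}

\textbf{Claim 1.} Each $x\in B$ has an address $\omega$ with $A_\omega(x)=M(x)$.

The set $J_k=\{i:a^k_i(x)+\eta^k_i>\Phi_k(x)\}$ is finite, and contains an
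index at which $\Phi_k(x)$ is attained. Suppose that $\omega$ is not an
address. Let $k$ be the first place at which its entry lies outside $J_k$, and
let $\tau=\omega|(k-1)$. Replace the entries from place $k$ onwards by indices
attaining the respective roofs at $x$. This gives an address $\omega'$, and by
\eqref{branch},
\[
A_{\omega'}(x)\geq A_\tau(x)+w_\tau\Phi_k(x)\geq A_\omega(x).
\]
So $M(x)$ is the supremum of the continuous function $\omega\mapsto A_\omega(x)$
on the compact space $\prod_kJ_k$. The claim follows.

For each non-empty $\sigma$, choose a scaffold $(b_{\sigma,j},\zeta_{\sigma,j})_j$
with margins at most $w_\sigma$ and roof between $q_\sigma-w_\sigma$ and
$q_\sigma$. Consider all the functions
\[
b_{\sigma,j}+A_\sigma+4w_\sigma,\qquad\text{with margins }\zeta_{\sigma,j},
\]
and let $\Phi$ be their supremum. Certainly $\Phi\leq g+6\eps$. Given $x\in B$,
take $\omega$ from Claim 1 and $\sigma=\omega|n$ with $q_\sigma(x)=g(x)$. Then
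\[
\Phi(x)\geq(g(x)-w_\sigma)+(M(x)-2w_\sigma)+4w_\sigma>g(x)+M(x).
\]
Hence $g\leq\Phi\leq g+6\eps$, and the next claim completes the proof.

\textbf{Claim 2.} This family is a scaffold.

Fix $x\in B$ and write $\Phi(x)=g(x)+M(x)+3\delta$, where $\delta>0$. Choose $n$
with $5\eps8^{-n}<\delta$. There are a neighbourhood $V$ of $x$ and finite sets
$J'_k\subset I_k$, $k\leq n$, such that on $V$,
\[
g+M\leq\Phi(x)-2\delta,\qquad a^k_i+\eta^k_i\leq\Phi_k\quad(k\leq n,\ i\notin J'_k).
\]
If $|\sigma|>n$, then $A_\sigma+5w_\sigma\leq M+\delta$. If $|\sigma|\leq n$ and
some entry $i_k$ of $\sigma$ lies outside $J'_k$, then $A_\sigma+5w_\sigma\leq M$
on $V$, by \eqref{branch}. In both cases, for all $j$,
\[
b_{\sigma,j}+A_\sigma+4w_\sigma+\zeta_{\sigma,j}\leq g+M+\delta\leq\Phi(x)-\delta
\quad\text{on }V.
\]
Only finitely many $\sigma$ remain, and each contributes a scaffold with roof
at most $\Phi$. Shrinking $V$ gives \eqref{scaffold}.
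\end{proof}

\begin{corollary}\label{thin}
Let $g$ be bounded, continuous and convex on $B$, and let $E$ be thin. If $g$
has a subgradient in $E$ at every point of $B$, then $g\in\A$.
\end{corollary}

\begin{proof}
Write $E$ as a union of non-empty $w^*$-compact sets $K_n$. The function
$c(f)=\inf_B(g-f)$ is $w^*$-upper semicontinuous and bounded on each $K_n$. So
$q_n=\max_{f\in K_n}(f+c(f))$ belongs to $\A$, by Lemma \ref{compact}. We have
$q_n\leq g$, and at each point equality holds for some $n$. Apply Proposition
\ref{glue} with every $I_k$ a singleton.
\end{proof}

To use Proposition \ref{glue} in full, we need addresses that locate points.
The following condition is modelled on the criteria for smooth partitions of
unity in \cite{GTWZ,Hay96}.

\begin{definition}
We call $X$ \emph{addressable} if there are bounded scaffolds
$(a^k_i,\eta^k_i)_{i\in I_k}$, $k\in\N$, and finite sets $Y^k_i\subset X$, such
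that $x\in\overline{\s}\bigcup_kY^k_{i_k}$ whenever $(i_k)$ is an address of
$x\in B$.
\end{definition}

\begin{lemma}\label{address}
The space $X$ is addressable in each of the following cases:
\begin{enumerate}
\item $X$ has a strong M-basis;
\item $X$ has a locally uniformly rotund (LUR) norm, and $X^*$ has a thin
norm-dense subspace;
\item some norm on $X$ has a thin boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalise so that $\|e^*_\gamma\|=1$. Then $(e^*_\gamma(x))\in c_0(\Gamma)$
for all $x$. For each $m\in\N$ and rational $r>0$, consider the functions
\[
a_{S,s}=\sum_{\gamma\in S}(s_\gamma e^*_\gamma-2r),\qquad
S\subset\Gamma,\ \#S\leq m,\ s\in\{\pm1\}^S,
\]
with margin $r$ and supremum $\Phi$. Put $Y_{S,s}=\{e_\gamma:\gamma\in S\}$.
Fix $x\in B$ and let $L$ be the finite set $\{\gamma:|e^*_\gamma(x)|>r/2\}$.
Removing from $S$ an element outside $L$ raises the value at $x$ by at least
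$3r/2$. So $a_{S,s}(x)+r\leq\Phi(x)-r/2$ unless $S\subset L$, and we have a
bounded scaffold.

Suppose that $m>\#L$ and $a_{S,s}(x)+r>\Phi(x)$. Then $S\subset L$, so $\#S<m$.
Hence $S$ contains every $\gamma$ with $|e^*_\gamma(x)|\geq3r$, because adding
such a $\gamma$ with the right sign would raise the value by at least $r$.
Letting $m$ and $r$ vary, we see that the sets $S$ in any address of $x$ cover
$\{\gamma:e^*_\gamma(x)\neq0\}$. As the basis is strong, we are done.

(2) Let $|\cdot|$ be LUR and let $F$ be the subspace. Write
$\{f\in F:|f|\leq1\}$ as an increasing union of non-empty $w^*$-compact sets
$K_k$. By density, $\max_{f\in K_k}f(x)\to|x|$ for all $x$. Let the $k$th
scaffold be given by Lemma \ref{compact} with $K=K_k$, $c=0$ and $\eps=1/k$. To
a member with slope $f$, attach one vector $y$ with $|y|=1$ and
$f(y)\geq|f|-1/k$.

An address of $x\neq0$ yields slopes $f_k\in K_k$ and vectors $y_k$, where
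$f_k(x)\geq\max_{f\in K_k}f(x)-3/k$. Put $u=x/|x|$. Then $f_k(u)\to1$, so
$|f_k|\to1$ and $f_k(y_k)\to1$. Thus $|u+y_k|\to2$, and $y_k\to u$.

(3) Smith proved that the span of a thin set is thin \cite[Theorem 2.3]{S}. He
also proved that a thin boundary has norm-dense span in $X^*$, and that its existence gives
$X$ a norm whose dual is LUR \cite[Section 3]{S}. By Haydon's theorem
\cite{Hay08}, a space with such a norm has an LUR norm. So (2) applies.
\end{proof}

\begin{proposition}\label{localglobal}
Let $X$ be addressable and let $g$ be bounded, continuous and convex on $B$.
Then $g\in\A$ in each of the following cases:
\begin{enumerate}
\item $g$ is a polyhedral norm;
\item for each $x\in B\setminus\{0\}$ there are a neighbourhood $U\subset B$ of
$x$ and a countable set $Q\subset\A$ of minorants of $g$, such that at each point
of $U$ some member of $Q$ equals $g$.
\end{enumerate}
\end{proposition}

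\begin{proof}
\textbf{Claim.} We can assign to each $y\in X$ a non-empty countable set
$Q(y)\subset\A$ of minorants of $g$, with the following property. If $D$ is a
countable $\mathbb Q$-linear subspace of $X$ and $x\in B\cap\overline D$, then
$q(x)=g(x)$ for some $y\in D$ and $q\in Q(y)$.

We put an affine minorant that equals $g$ at $0$ into every $Q(y)$, so only
$x\neq0$ needs attention.

In case (1), add to $Q(y)$ one functional $f_y\leq g$ with $f_y(y)=g(y)$.
Fonf's structure theorem \cite[Theorem 1.4]{F00} states that the unit sphere of
a polyhedral Banach space is covered by faces having non-empty interior in
their supporting hyperplanes. Apply it to $Y=\overline D$. We obtain $f\in Y^*$
such that $f(x)=g(x)$, and $f=g$ on a non-empty open cone in $Y$. Choose $y\in D$
in this cone. Then $f_y\leq f$ near $y$ in $Y$, with equality at $y$. Hence
$f_y|_Y=f$ and $f_y(x)=g(x)$.

In case (2), consider the rationals $r>0$ for which the open ball of centre $y$
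and radius $r$ can serve as a set $U$. For each of them, add one corresponding
set $Q$ to $Q(y)$. Every $x\in(B\cap\overline D)\setminus\{0\}$ lies in such a
ball with centre in $D$. This proves the claim.

Given $\sigma=(i_1,\dots,i_n)$, let $D_\sigma$ be the rational span of
$\bigcup_{k\leq n}Y^k_{i_k}$. Enumerate $\bigcup_{y\in D_\sigma}Q(y)$ as
$(p_{\sigma,m})_{m\in\N}$, and set
\[
q_\sigma=\max\{p_{\sigma|l,m}:1\leq l,m\leq n\}\in\A.
\]
If $\omega$ is an address of $x$, then $x$ lies in the closure of
$D=\bigcup_lD_{\omega|l}$. By the claim, $p_{\omega|l,m}(x)=g(x)$ for some $l$
and $m$, so $q_{\omega|n}(x)=g(x)$ for $n=\max\{l,m\}$. Now apply Proposition
\ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{address}, $X$ is addressable, and this is all that we use. By
Lemma \ref{norms}, it is enough to show that $N\in\A$. Case (1) is Proposition
\ref{localglobal} (1). In case (2), write $E$ as a union of non-empty $w^*$-compact sets
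$K_n$. The functions $\max_{f\in K_n}f$ belong to $\A$ by Lemma \ref{compact},
so Proposition \ref{localglobal} (2) applies.

In case (3), let $N$ be a function of $f_1,\dots,f_n$ on an open set $U$. Any
functional norming a point of $U$ vanishes on $\bigcap_j\ker f_j$. It therefore
lies in the intersection of $\s(f_1,\dots,f_n)$ with the dual ball. This set is
norm-compact, so we are in case (2).
\end{proof}

\section{The proof of Theorem \ref{wcg}}

As in \cite{DFH} and \cite{BS}, we split each functional into a simple part and
a small remainder, and alter the remainder by an amount that tends to $0$ in
the $w^*$-topology. In \cite{BS,ST} the alteration is given by explicit
formulae, which require a summability condition. We use instead an infimal
convolution over a weakly compact set. The infimum is attained, and this forces
the new remainder to attain its norm.

\begin{proposition}\label{infconv}
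Let $X$ be WCG and let $F$ be a thin norm-dense subspace of $X^*$. Suppose that
$X$ has a norm $|\cdot|$ whose norm-attaining functionals all lie in $F$. Then
every Lipschitz convex function $g:X\to\R$ belongs to $\A$.
\end{proposition}

\begin{proof}
Scale $|\cdot|$ so that $|x|\leq1$ on $B$. Consider the pairs
$(f,c)\in X^*\times\R$ such that $f+c\leq g$ on $X$, with equality at some point
of $B$. Their $w^*$-closure $W$ is compact, and $g=\max_{(f,c)\in W}(f+c)$ on $B$.
Let $C\subset X$ be weakly compact and absolutely convex, with $\bigcup_mmC$
dense in $X$. Write $F$ as an increasing union of $w^*$-compact sets $K_m$.

Fix $\delta>0$ and define
\[
T_m=\{(f,c,h)\in W\times K_m:|f-h|\leq\delta\},\qquad
\varphi_m(z)=\delta\max\{|z|,1/m\}.
\]
The sets $T_m$ are $w^*$-compact and increasing, and we disregard the finitely
many that are empty. For $t=(f,c,h)\in T_m$ and $x\in X$, put
\[
p_{m,t}(x)=h(x)+c+\min_{y\in mC}\big[(f-h)(y)+\varphi_m(x-y)\big].
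\]
The minimum exists by weak compactness and weak lower semicontinuity. The
function $p_{m,t}$ is convex and Lipschitz. We can rewrite it as
\[
p_{m,t}(x)=f(x)+c+\min_{y\in mC}\big[\varphi_m(x-y)-(f-h)(x-y)\big].
\]
Since $|f-h|\leq\delta$, it follows that
\begin{equation}\label{sandwich}
f(x)+c\leq p_{m,t}(x)\leq f(x)+c+2\delta\dist(x,mC)+\delta/m,
\end{equation}
where the distance is measured in $|\cdot|$. Now define
\[
G(x)=\sup\{p_{m,t}(x)+\delta/m: m\in\N,\ t\in T_m\},\qquad x\in B.
\]

\textbf{Claim 1.} We have $g\leq G\leq g+4\delta$, and the supremum is attained
at each $x\in B$.

The upper bound follows from \eqref{sandwich}, because $0\in C$. Choose
$(f,c)\in W$ with $f(x)+c=g(x)$. As $F$ is dense, $(f,c,h)\in T_m$ for some $m$
and $h$. Thus $G(x)\geq g(x)+\delta/m>g(x)$. On the other hand,
$\dist(x,mC)\to0$, so \eqref{sandwich} gives
\[
\limsup_m\ \sup_{t\in T_m}\,(p_{m,t}(x)+\delta/m)\leq g(x).
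\]
Hence only finitely many $m$ matter. For fixed $m$, the map
$t\mapsto p_{m,t}(x)$ is an infimum of continuous functions on the compact set
$T_m$, so it attains its maximum.

\textbf{Claim 2.} The function $G$ has a subgradient in $F$ at each $x\in B$.

Let $G(x)$ be attained at $m$ and $t=(f,c,h)$, and let $y$ attain the minimum in
$p_{m,t}(x)$. Take any subgradient $v$ of $p_{m,t}$ at $x$. It is also a
subgradient of $G$ at $x$. For all $x'\in X$,
\[
p_{m,t}(x')\leq h(x')+c+(f-h)(y)+\varphi_m(x'-y),
\]
with equality at $x'=x$. So $u=v-h$ is a subgradient of $\varphi_m$ at $z=x-y$.
If $|z|<1/m$, then $u=0$. Otherwise $z\neq0$, and whenever $|z'|\leq|z|$,
\[
u(z')-u(z)\leq\varphi_m(z')-\varphi_m(z)\leq0.
\]
Thus $u$ attains its norm at $z/|z|$. In both cases $u\in F$, so $v=h+u\in F$.

By Corollary \ref{thin}, $G\in\A$. As $\delta$ was arbitrary, $g\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wcg}]
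Statement (4) implies (1) and (2), and (3) implies (1) by Theorem \ref{known}.
Suppose that $X$ has a norm $N$ that is polyhedral or LFC. Then $X$ is Asplund
\cite{F00,FZ}. A WCG Asplund space has a shrinking M-basis, and every WCG space
has an LUR norm \cite[Chapters VI and VII]{DGZ}.

Fix any shrinking M-basis, normalised so that $\|e^*_\gamma\|=1$. The set
$\{e^*_\gamma\}_{\gamma\in\Gamma}\cup\{0\}$ is $w^*$-compact and is the union of
two $w^*$-discrete sets. So the norm-dense subspace $F=\s(e^*_\gamma)$ is thin,
by \cite[Theorem 2.3]{S}. By Lemma \ref{address} (2), $X$ is addressable, and
the proof of Theorem \ref{local} shows that $N\in\A$.

Lemma \ref{norms} now provides a norm whose norm-attaining functionals all lie
in $F$. The intersection of $F$ with its dual ball is a thin boundary, which
gives (3). By Proposition \ref{infconv}, every Lipschitz convex function on $X$
belongs to $\A$. A second use of Lemma \ref{norms} gives (4) and the final
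assertion.
\end{proof}

\section{The proof of Theorem \ref{flat}}

Here the infimal convolution is taken over a small ball of the flat norm. The
infimum need not be attained, but the resulting function has locally compact
sets of subgradients. The estimate in Claim 2 is a version of the duality
between asymptotic flatness and the Lipschitz $w^*$-Kadec--Klee property of
Godefroy, Kalton and Lancien \cite{GKL}.

\begin{proof}[Proof of Theorem \ref{flat}]
Let $|\cdot|$ be asymptotically uniformly flat with constant $t$, and let $N$ be
any norm. Given $\eps>0$, put $R=t\eps/2$ and
\[
G(x)=\inf\{N(x-z):|z|\leq\eps\},\qquad x\in X.
\]
Then $G$ is convex and Lipschitz, and $G\to N$ uniformly as $\eps\to0$. By Lemma
\ref{norms}, it suffices to prove that $G\in\A$.

\textbf{Claim 1.} Given $x\in X$ and $\eta>0$, there is a closed
finite-codimensional subspace $Z$ such that $G(x+h)\leq G(x)+\eta$ whenever
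$h\in Z$ and $|h|\leq R$.

Choose $z$ with $|z|<\eps$ and $N(x-z)\leq G(x)+\eta$. Take $\kappa\in(0,1)$ with
$(1+\kappa)|z|\leq\eps$, and $z_0$ with $|z_0|=\eps$ and $z\in\R z_0$. By
flatness, there is $Z$ such that $|{\pm z_0}+h|\leq(1+\kappa)\eps$ for $h\in Z$,
$|h|\leq t\eps$. By convexity, the same bound holds with $(1+\kappa)z$ in place
of $\pm z_0$. Dividing by $1+\kappa$ gives $|z+h|\leq\eps$ for $h\in Z$,
$|h|\leq R$. Hence $G(x+h)\leq N(x-z)$ for such $h$.

\textbf{Claim 2.} For each $x_0\in X$, the set
$S=\bigcup\{\partial G(x):|x-x_0|\leq R/4\}$ is relatively norm-compact.

As $S$ is bounded, it is enough to show that a $w^*$-convergent net in $S$
converges in norm. Let $f_\alpha\in\partial G(x_\alpha)$, where
$|x_\alpha-x_0|\leq R/4$ and $f_\alpha\to f$ in the $w^*$-topology. Put
$u_\alpha=f_\alpha-f$ and $\ell=\limsup|u_\alpha|$. The conjugate function
$G^*(f')=\sup_X(f'-G)$ is $w^*$-lower semicontinuous and bounded on $S$, so
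$G^*(f)$ is finite. We have
\begin{equation}\label{upper}
G^*(f_\alpha)=f_\alpha(x_\alpha)-G(x_\alpha)
\leq G^*(f)+u_\alpha(x_0)+\tfrac R4|u_\alpha|.
\end{equation}

Given $\eta>0$, choose $x$ with $f(x)-G(x)\geq G^*(f)-\eta$. Take $Z$ from
Claim 1; we may assume that $Z\subset\ker f$. Let $s_\alpha$ be a
norm-preserving extension to $X$ of the restriction of $u_\alpha$ to $Z$.
Testing $G^*(f_\alpha)$ at the points $x+h$, where $h\in Z$ and $|h|\leq R$, gives
\begin{equation}\label{lower}
G^*(f_\alpha)\geq G^*(f)+u_\alpha(x)+R|s_\alpha|-2\eta.
\end{equation}
From \eqref{upper} and \eqref{lower}, $\limsup|s_\alpha|\leq\ell/4+2\eta/R$.

The functionals $u_\alpha-s_\alpha$ form a bounded net in the finite-dimensional
space $Z^\perp$. Pass to a subnet on which they converge in norm to some $e$,
and on which $|u_\alpha|\to\ell$. Then $s_\alpha\to-e$ in the $w^*$-topology, so
$|e|\leq\liminf|s_\alpha|$. Therefore
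\[
\ell\leq|e|+\limsup|s_\alpha|\leq\ell/2+4\eta/R.
\]
As $\eta$ was arbitrary, $\ell=0$, and the claim is proved.

Let $x_0\in B$, let $K$ be the norm closure of $S$, and put $c(f)=\inf_B(G-f)$.
By Lemma \ref{compact}, $\max_{f\in K}(f+c(f))$ belongs to $\A$. It is a minorant
of $G$ that equals $G$ near $x_0$. Since $X$ is addressable by Lemma
\ref{address}, Proposition \ref{localglobal} (2) gives $G\in\A$.
\end{proof}

\section{Applications and Examples}

We start with some spaces covered by Theorem \ref{wcg}.

\begin{example}
Let $X$ be isomorphically polyhedral and have an unconditional basis of any
cardinality. As $X$ is Asplund, the basis is shrinking, so $X$ is WCG and every
norm on $X$ is approximable. This contains the theorem of \cite{BS} on
$c_0(\Gamma)$, and the results of \cite{ST} on spaces with symmetric bases. It
also applies to every Orlicz space $h_M(\Gamma)$, with $M$ non-degenerate, such that
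$\lim_{t\to0}M(Kt)/M(t)=\infty$ for some $K>1$. These are isomorphically
polyhedral by \cite[Section 4]{FPST}.
\end{example}

\begin{example}
A scattered Eberlein compact space $K$ is $\sigma$-discrete \cite{A}, so
$\{\pm\delta_t:t\in K\}$ is a thin boundary of the WCG space $C(K)$. Hence every
norm on $C(K)$ is approximable, whatever the height of $K$.
\end{example}

Next we prove Corollary \ref{ck}. Its first part includes the Ciesielski--Pol
space \cite{CP}, which admits no bounded linear injection into any $c_0(\Gamma)$
and so has no M-basis.

\begin{proof}[Proof of Corollary \ref{ck} (1)]
As $K$ is a finite union of discrete sets, $\{\pm\delta_t:t\in K\}$ is a thin
boundary. It is well known that $C(K)$ has an asymptotically uniformly flat
norm, and we recall why. Let $r(t)=\max\{k:t\in K^{(k)}\}$ and
$|x|=\sup_t2^{r(t)}|x(t)|$.

If $|z|=1$, then $L=\{t:2^{r(t)}|z(t)|\geq\frac34\}$ is finite. Otherwise, $r$
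is constant on an infinite subset of $L$, and a limit point $s$ of this subset
satisfies $2^{r(s)}|z(s)|\geq\frac32$. So $|z+h|\leq1$ whenever $h$ vanishes on
$L$ and $|h|\leq\frac14$. Now apply Theorem \ref{flat}.
\end{proof}

No norm on $C[0,\omega_1]$ has a thin boundary \cite[Section 3]{S}, so the second
part lies outside the scope of Theorem \ref{known}. We reduce it locally to the
separable case, using a standard closing-off argument.

\begin{proof}[Proof of Corollary \ref{ck} (2)]
The space $C[0,\omega_1]$ is isomorphic to its hyperplane
$X=\{x:x(\omega_1)=0\}$, and $X^*=\ell_1([0,\omega_1))$.

\textbf{Claim 1.} The space $X$ is addressable.

We recall why $e_\gamma=\mathbf 1_{[0,\gamma]}$ and
$e^*_\gamma=\delta_\gamma-\delta_{\gamma+1}$, $\gamma<\omega_1$, form a strong
M-basis. Given $x\in X$ and $\eta>0$, put $\gamma_0=\omega_1$. For as long as
possible, let $\gamma_{j+1}$ be the largest $\gamma<\gamma_j$ with
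$|x(\gamma)-x(\gamma_j)|\geq\eta$. The process stops at some $\gamma_n$. By
maximality, $e^*_{\gamma_j}(x)\neq0$ for $1\leq j\leq n$, and
$\sum_{j=1}^n(x(\gamma_j)-x(\gamma_{j-1}))e_{\gamma_j}$ is within $\eta$ of $x$.
Now use Lemma \ref{address} (1).

Let $N$ be a norm on $X$ with dual ball $W$. For $f\in X^*$ and
$\alpha<\omega_1$, write $P_\alpha f=f\mathbf 1_{[0,\alpha)}$.

\textbf{Claim 2.} There are arbitrarily large $\alpha<\omega_1$ with
$P_\alpha W\subset W$.

Let $u\in X^*$ be finitely supported with rational values, and let $\eta$ be
rational with $0<\eta<\dist(u,W)$. The sets
\[
W_\beta=\{f\in W:\|P_\beta(f-u)\|_1\leq\eta\},\qquad\beta<\omega_1,
\]
are $w^*$-compact, because $[0,\beta)$ is open. They decrease and have empty
intersection, so $W_{\beta(u,\eta)}=\varnothing$ for some $\beta(u,\eta)<\omega_1$.

Only countably many pairs $(u,\eta)$ have $u$ supported below a given countable
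ordinal. So there are arbitrarily large $\alpha<\omega_1$ such that
$\beta(u,\eta)\leq\alpha$ whenever $u=P_\alpha u$. Take such an $\alpha$, and
suppose that $f\in W$ and $P_\alpha f\notin W$. We can choose a pair $(u,\eta)$
with $u=P_\alpha u$ and $\|P_\alpha f-u\|_1\leq\eta<\dist(u,W)$. Then
$f\in W_\alpha\subset W_{\beta(u,\eta)}$, a contradiction.

Fix $\eps>0$. For $\alpha$ as in Claim 2, define
\[
G(x)=\sup_{f\in W}\big(f(x)-\eps\|f\|_1\big),\qquad
q_\alpha(x)=\sup_{f\in P_\alpha W}\big(f(x)-\eps\|f\|_1\big).
\]
Then $q_\alpha\leq G$. If $|x|\leq\eps$ on $[\alpha,\omega_1)$, then replacing
$f$ by $P_\alpha f$ does not decrease $f(x)-\eps\|f\|_1$, so $q_\alpha(x)=G(x)$.
Every element of $X$ is eventually zero. Hence every point has a neighbourhood
on which $G$ equals some $q_\alpha$.

Now $q_\alpha$ is a Lipschitz convex function $q$ of the restriction
$x|_{[0,\alpha]}$. The space $C[0,\alpha]$ is separable and has a countable
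boundary, so $q\in\A(C[0,\alpha])$ by the proof of Theorem \ref{wcg}. Composing
a scaffold with the restriction map gives a scaffold on $X$, so
$q_\alpha\in\A(X)$. By Claim 1 and Proposition \ref{localglobal} (2), $G\in\A$.
Finally, $G\to N$ uniformly as $\eps\to0$. So $N\in\A$, and Lemma \ref{norms}
completes the proof.
\end{proof}

\end{document}
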